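\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\be{\begin{equation}}
\def\en{\end{equation}}
\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\begin{document}

\title{Optimal exponents in the R\'enyi entropy power inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The inequality $N_r^\alpha(X+Y) \geq N_r^\alpha(X) + N_r^\alpha(Y)$ is
proved for R\'enyi entropies of all orders $0<r<1$ and all independent
summands with densities on $\R^n$. The best exponent is
$\alpha = n(1-r)/(2r)$ when $r \leq 1-2/n$. For $r>1$, the smallest known
exponent is lowered in every dimension, and the best one is found
asymptotically, both for large $n$ and for large $r$.
\end{abstract}

\section{Introduction}\label{s1}

Let $X$ be a random vector in $\R^n$ with density $f$. Its R\'enyi entropy
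power of order $r>0$, $r \neq 1$, is
$$
N_r(X) = \bigg(\int_{\R^n} f(x)^r\,dx\bigg)^{\frac{2}{n(1-r)}}.
$$
The limit case $r=1$ corresponds to Shannon's entropy power $N(X)$, which
satisfies the entropy power inequality (EPI)
\be\label{EPI}
N(X+Y) \geq N(X) + N(Y)
\en
for independent $X$ and $Y$ (cf. \cite{Sh}, \cite{St}).

For $r>1$, the analog of \eqref{EPI} holds up to a constant factor
(\cite{B-C}, \cite{R-S}; see \cite{B-R-T} for recent results on $r=\infty$).
Bobkov and Marsiglietti \cite{B-M} showed that the factor may be traded for
an exponent: for $r>1$ and $\alpha \geq \frac{r+1}{2}$,
\be\label{main}
N_r^\alpha(X+Y) \geq N_r^\alpha(X) + N_r^\alpha(Y).
\en
Denote by $\alpha_n(r)$ the smallest $\alpha>0$ such that \eqref{main} holds
for all independent $X$ and $Y$ in $\R^n$ with densities. The best upper
bound so far is due to Li \cite{Li} (cf. also \cite{R}). It reads
$\alpha_n(r) \leq \alpha_*(r)$ for $r>1$, where
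$$
\alpha_*(r) = \frac{\log 2}{\log A_r}, \qquad
A_r = \bigg(\frac{(r+1)^{r+1}}{4\,r^r}\bigg)^{\frac{1}{r-1}}.
$$
In the other direction, uniform distributions on a cube give
\be\label{cube}
\alpha_n(r) \geq \frac{\log 2}{2}\,\frac{r-1}{\log\frac{r+1}{2}},
\en
cf. \cite{B-M}. For large $r$ these two bounds differ by a factor of 2.

For $0<r<1$, inequality \eqref{main} has been available only for special
classes of distributions. Marsiglietti and Melbourne \cite{M-M} treated
log-concave and uniform summands, and Li, Marsiglietti and Melbourne
\cite{L-M-M} treated $s$-concave ones. It is also shown in \cite{L-M-M}
that, for general densities, there is no bound
$N_r(\sum X_i) \geq c \sum N_r(X_i)$ with $c>0$ depending on $r$ only.
Nevertheless, \eqref{main} requires no hypothesis on the densities, once the
exponent is allowed to depend on the dimension.

\begin{thm}\label{thm1}
Let $0<r<1$. Inequality \eqref{main} holds for all independent random
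vectors $X$ and $Y$ in $\R^n$ with densities, provided that
\be\label{exponent}
\alpha \geq \frac{n(1-r)}{2r}\,\bigg\lceil \frac{2}{n(1-r)} \bigg\rceil.
\en
For $r \leq 1-\frac{2}{n}$ this condition is also necessary, that is,
$$
\alpha_n(r) = \frac{n(1-r)}{2r}.
$$
\end{thm}

With the latter exponent, $N_r^\alpha(X)$ is the quasi-norm
$\|f\|_r = (\int f^r)^{1/r}$. Thus, for all probability densities on $\R^n$,
\be\label{super}
\|f*g\|_r \geq \|f\|_r + \|g\|_r \qquad \Big(0<r \leq 1-\frac{2}{n}\Big).
\en
We will see that \eqref{super} is false for $1-\frac{2}{n+1}<r<1$, so for a
given $r$ only one dimension remains undecided. We also determine
$\alpha_n(r)$ up to a factor $1+O(1/n)$, uniformly over $0<r<1$. The
right-hand side of \eqref{exponent} tends to 1 as $r \uparrow 1$, in
agreement with \eqref{EPI}.

For $r>1$, Li's exponent turns out to be the best dimension-free one, while
it is not optimal in any fixed dimension.

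\begin{thm}\label{thm2}
Let $r>1$. Then $\alpha_n(r) < \alpha_*(r)$ for every $n \geq 1$, and as
$n \to \infty$,
\be\label{high}
\frac{\log 2}{\alpha_n(r)} = \log A_r + \frac{\log n}{n} +
O_r\Big(\frac{1}{n}\Big).
\en
In particular, $\sup_n \alpha_n(r) = \alpha_*(r)$.
\end{thm}

When $r$ is large compared with $n$, the gain is a full factor of 2, and the
lower bound \eqref{cube} is asymptotically exact.

\begin{thm}\label{thm3}
There is an absolute constant $c$ such that, for $r>cn$,
$$
\alpha_n(r) \leq \frac{\log 2}{2}\,\frac{r-1}{\log\frac{r}{cn}}.
$$
Hence $\alpha_n(r) \sim \frac{\log 2}{2}\,\frac{r}{\log r}$ as
$r \to \infty$, for every fixed $n$.
\end{thm}

The proof of Theorem \ref{thm1} does not use Young's inequality. After
symmetrization, we split $f*g$ into two non-negative parts and estimate each
of them by means of Newton's theorem on the attraction of a ball. The idea
of combining rearrangements with products of many copies goes back to
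Beckner \cite{B} and Brascamp and Lieb \cite{B-L}; for proofs of \eqref{EPI}
based on rearrangements, see \cite{S-V}, \cite{W-M}. The role of
high-dimensional balls in Theorem \ref{thm2} is also in the spirit of
\cite{B-L}.

We recall these tools in the next section. Inequality \eqref{super} is
proved in Section \ref{s3} and extended to the remaining orders $r<1$ in
Section \ref{s4}. The examples showing optimality are given in Section
\ref{s5}. In Section \ref{s6} we reduce the case $r>1$ to uniform
distributions on balls, which are studied for large $n$ in Section \ref{s7}
and for large $r$ in Section \ref{s8}. Section \ref{s9} lists what is left
open.

\section{Rearrangements and products}\label{s2}

By Jensen's inequality, $N_r(X+Y) \geq \max\{N_r(X),N_r(Y)\}$. Hence in
\eqref{main} we may assume that $N_r(X)$ and $N_r(Y)$ are positive and
finite. The property \eqref{main} is preserved when $\alpha$ increases and
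under limits in $\alpha$, and Gaussian summands show that it requires
$\alpha \geq 1$. So it holds for all summands exactly when
$\alpha \geq \alpha_n(r)$, and $\alpha_n(r) \geq 1$.

A vector in $\R^{kn}$ formed by $k$ independent copies of $X$ has the same
entropy power as $X$. Therefore, as noted in \cite{B-M},
\be\label{tensor}
\alpha_n(r) \leq \alpha_{kn}(r), \qquad k=1,2,\dots
\en

Let $f^*$ be the symmetric decreasing rearrangement of a density $f$, so
that $\|f^*\|_r = \|f\|_r$. We use the following consequence of Riesz's
rearrangement inequality, due to Wang and Madiman \cite{W-M}: for all
probability densities $f,g$ on $\R^n$,
\be\label{riesz}
\begin{aligned}
\|f*g\|_r &\geq \|f^* * g^*\|_r \qquad (0<r<1), \\
\|f*g\|_r &\leq \|f^* * g^*\|_r \qquad (r>1).
\end{aligned}
\en

Write $B_s$ for the centered Euclidean ball of radius $s$,
$|B_s| = \omega_n s^n$ for its volume, and $\beta_s = 1_{B_s}/|B_s|$ for the
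uniform density on it. By the layer cake formula, symmetric decreasing
densities are mixtures
\be\label{mixture}
f = \int_0^\infty \beta_s\,d\mu(s), \qquad g = \int_0^\infty \beta_t\,d\nu(t)
\en
with probability measures $\mu$ and $\nu$ on $(0,\infty)$.

\section{The case $r \leq 1-2/n$}\label{s3}

In this section $n \geq 3$. Given a symmetric decreasing density $g$ as in
\eqref{mixture}, consider the kernel
$$
Q_g(x,z) = \frac{1}{2}\,\langle x,z\rangle\,\big(g(z-x) - g(z+x)\big),
\qquad x \neq \pm z.
$$
It is symmetric in $(x,z)$. It is also non-negative, since
$\langle x,z\rangle \geq 0$ is equivalent to $|z-x| \leq |z+x|$. For
measurable $\psi \geq 0$ and $z \neq 0$, put
$$
T_g\psi(z) = \frac{1}{|z|^2}\int_{\R^n} Q_g(x,z)\,\psi(x)\,dx.
$$
If $\psi$ is even and $|x|\,\psi(x)$ is locally integrable, the change
$x \to -x$ in the second term of the kernel gives
\be\label{even}
T_{\beta_t}\psi(z) =
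\frac{1}{|z|^2}\int_{\R^n} \langle x,z\rangle\,\psi(x)\,\beta_t(z-x)\,dx.
\en

\begin{lemma}\label{newton}
For $z \neq 0$ and $0<q \leq n$,
\begin{align}
\int_{\R^n} Q_g(x,z)\,dx &= |z|^2, \label{mass} \\
\int_{\R^n} Q_g(x,z)\,|x|^{-q}\,dx &\leq |z|^{2-q}. \label{excessive}
\end{align}
\end{lemma}

\begin{proof}
Since $Q_g = \int Q_{\beta_t}\,d\nu(t)$, by Tonelli's theorem we may assume
that $g=\beta_t$. The ball $z+B_t$ has barycenter $z$, so \eqref{mass}
follows from \eqref{even} with $\psi=1$.

By Newton's theorem (cf. \cite[Section 9.7]{L-L}), the field of a
homogeneous ball of unit mass is
$$
\int_{\R^n} \frac{x}{|x|^n}\,\beta_t(z-x)\,dx = \frac{z}{\max\{|z|,t\}^n}.
$$
Together with \eqref{even} for $\psi(x) = |x|^{-n}$, this gives
\eqref{excessive} for $q=n$. For $q<n$, apply Jensen's inequality to the
concave function $u^{q/n}$ and the probability measure
$|z|^{-2}\,Q_g(x,z)\,dx$.
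\end{proof}

The next step is a reversed form of Schur's test.

\begin{lemma}\label{schur}
If $0<r \leq 1-\frac{2}{n}$, then $\|T_g\psi\|_r \geq \|\psi\|_r$ for every
measurable $\psi \geq 0$.
\end{lemma}

\begin{proof}
Put $q = \frac{2}{1-r}$, so that $q \leq n$. By H\"older's inequality and
\eqref{excessive},
\begin{align*}
\int Q_g(x,z)\,\frac{\psi(x)^r}{|x|^2}\,dx
&= \int Q_g(x,z)\,\psi(x)^r\,\big(|x|^{-q}\big)^{1-r}\,dx \\
&\leq \big(|z|^2\,T_g\psi(z)\big)^r\,\big(|z|^{2-q}\big)^{1-r} \\
&= \big(T_g\psi(z)\big)^r.
\end{align*}
Integrate over $z$. By \eqref{mass} and the symmetry of the kernel, the
left-hand side becomes $\int \psi^r$.
\end{proof}

\begin{prop}\label{prop-super}
Inequality \eqref{super} holds for all probability densities $f$ and $g$ on
$\R^n$.
\end{prop}

\begin{proof}
By \eqref{riesz}, we may assume that $f$ and $g$ are given by
\eqref{mixture}. We claim that, away from the origin,
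\be\label{split}
f*g = T_g f + T_f g.
\en
For $f=\beta_s$ and $g=\beta_t$ this follows from \eqref{even} and the
identity $\langle x,z\rangle + \langle z-x,z\rangle = |z|^2$. The general
case is obtained by integrating with respect to $\mu \otimes \nu$, all the
integrands being non-negative. Now the reverse Minkowski inequality for
$r<1$ and Lemma \ref{schur} yield
$$
\|f*g\|_r \geq \|T_g f\|_r + \|T_f g\|_r \geq \|f\|_r + \|g\|_r.
\qedhere
$$
\end{proof}

\section{The general case $r<1$}\label{s4}

Proposition \ref{prop-super} says that
$\alpha_d(r) \leq \frac{d(1-r)}{2r}$ in every dimension
$d \geq \frac{2}{1-r}$. Given $n$, take
$k = \lceil \frac{2}{n(1-r)} \rceil$ and $d = kn$. Then \eqref{tensor} gives
$$
\alpha_n(r) \leq \alpha_{kn}(r) \leq \frac{kn(1-r)}{2r},
$$
which is the first assertion of Theorem \ref{thm1}.

Rounding up to a multiple of $n$ is wasteful when $r$ is slightly larger
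than $1-\frac{2}{n}$. In that case it is better to fill the missing
dimensions with Gaussian coordinates. Let $\varphi_t$ denote the centered
Gaussian density with covariance matrix $tI$.

\begin{prop}\label{padding}
If $n \geq 4$ and $1-\frac{2}{n}<r<1$, then
$\alpha_n(r) \leq \frac{n}{n-3}$.
\end{prop}

\begin{proof}
Put $\theta = \frac{1-r}{2r}$, so that $\|f\|_r = N_r(X)^{n\theta}$. Let
$d = \lceil \frac{2}{1-r} \rceil$, $m = d-n \geq 1$ and $\delta = m\theta$.
Since $\frac{2}{1-r} = \frac{1}{\theta}+2$, we have
$d < \frac{1}{\theta}+3$, and hence
$$
1-\delta > (n-3)\,\theta > 0.
$$
On $\R^m$ we have $\|\varphi_t\|_r = t^\delta\,\|\varphi_1\|_r$. Applying
Proposition \ref{prop-super} in $\R^d$ to $f \otimes \varphi_t$ and
$g \otimes \varphi_{1-t}$, we get
$$
\|f*g\|_r \geq t^\delta\,\|f\|_r + (1-t)^\delta\,\|g\|_r, \qquad 0<t<1.
$$
The maximum of the right-hand side is
$(\|f\|_r^\gamma + \|g\|_r^\gamma)^{1/\gamma}$ with
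$\gamma = \frac{1}{1-\delta}$. Thus \eqref{main} holds with
$\alpha = n\theta\gamma < \frac{n}{n-3}$.
\end{proof}

\section{Lower bounds for $r<1$}\label{s5}

For identically distributed summands with $\|f\|_r<\infty$, inequality
\eqref{main} takes the form
\be\label{iid}
\frac{\|f*f\|_r}{\|f\|_r} \geq 2^{\frac{n(1-r)}{2r\alpha}}.
\en
We test it on densities whose mass is concentrated near the origin, while
their quasi-norm comes from a distant tail. Heavy tails are also the source
of the counterexample in \cite{L-M-M}.

\begin{prop}\label{lower}
For all $n \geq 1$ and $0<r<1$, we have
$\alpha_n(r) \geq \frac{n(1-r)}{2r}$.
\end{prop}

\begin{proof}
Let $f = (1-t)\varphi_\varepsilon + t\varphi_1$ with $0<t<1$. Then
$\|f\|_r \geq t\,\|\varphi_1\|_r$ and, by subadditivity of $u^r$,
$$
\|f*f\|_r^r \leq \|\varphi_{2\varepsilon}\|_r^r +
(2t)^r\,\|\varphi_{1+\varepsilon}\|_r^r + t^{2r}\,\|\varphi_2\|_r^r.
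$$
Here $\|\varphi_{2\varepsilon}\|_r \to 0$ as $\varepsilon \to 0$. Letting
first $\varepsilon \to 0$ and then $t \to 0$, we see that the infimum of the
left-hand side of \eqref{iid} is at most 2.
\end{proof}

This completes the proof of Theorem \ref{thm1}. It also shows that no
dimension-free exponent exists for $r<1$. Moreover, with Proposition
\ref{padding} we obtain, for all $n \geq 4$ and $0<r<1$,
\be\label{two-sided}
1 \leq \frac{\alpha_n(r)}{\max\big\{1,\frac{n(1-r)}{2r}\big\}}
\leq \frac{n}{n-3}.
\en

Next we show that the range of $r$ in \eqref{super} cannot be enlarged by
much.

\begin{prop}\label{failure}
If $1-\frac{2}{n+1}<r<1$, there is a probability density $f$ on $\R^n$ with
$\|f*f\|_r < 2\,\|f\|_r < \infty$. Hence
$\alpha_n(r) > \frac{n(1-r)}{2r}$.
\end{prop}

\begin{proof}
Now $q = \frac{2}{1-r} > n+1$. Fix an integer $k \geq 2$ with $k(q-2)>n$,
and a number $s$ with $1<s<\min\{2,q-n\}$. For $R \geq 1$, let
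$$
w(x) = 1 + |x|^2 + R^{2-2k}\,|x|^{2k}, \qquad f = \frac{1}{Z}\,w^{-q/2}.
$$
The normalizing constant $Z$ is bounded away from zero uniformly in $R$. Let
$X$ and $Y$ be independent with density $f$. By the choice of $k$, both
$\int f^r$ and $\E\,w(X)$ are finite. Since $f^{r-1}$ is a multiple of $w$,
H\"older's inequality gives
$$
\frac{\|f*f\|_r}{\|f\|_r} \leq \frac{\int (f*f)\,f^{r-1}}{\int f^r}
= \frac{\E\,w(X+Y)}{\E\,w(X)}.
$$
So it suffices to show that $\Delta = \E\,w(X+Y) - 2\,\E\,w(X)$ is negative
for large $R$.

Expand $(|X|^2+|Y|^2+2\langle X,Y\rangle)^k$. The terms with odd powers of
$\langle X,Y\rangle$ have mean zero. Hence, with constants $C$ independent
of $R$,
$$
\Delta \leq -1 + C R^{2-2k}\sum_{j=1}^{k-1} \E\,|X|^{2j}\ \E\,|X|^{2k-2j}.
$$
For $1 \leq j \leq k-1$, splitting the integral at $|x|=R$, we have
\begin{align*}
Z\,\E\,|X|^{2j} \leq{}&
R^{2j-s}\int_{\R^n} \frac{|x|^s}{(1+|x|^2)^{q/2}}\,dx \\
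&+ R^{2j+n-q}\int_{|y|>1} |y|^{2j-kq}\,dy \ \leq\ C R^{2j-s}.
\end{align*}
Therefore $\Delta \leq -1 + CR^{2-2s}$, which tends to $-1$.
\end{proof}

\section{Reduction to balls for $r>1$}\label{s6}

From now on $r>1$ and $r' = \frac{r}{r-1}$, so that
$N_r(X) = \|f\|_r^{-2r'/n}$. For $0<\lambda<1$, let $D_n(\lambda)$ be the
largest constant such that
\be\label{linear}
\|f*g\|_r \leq e^{-\frac{n}{2r'}D_n(\lambda)}\,
\|f\|_r^\lambda\,\|g\|_r^{1-\lambda}
\en
for all probability densities in $L^r(\R^n)$. Write
$$
H(\lambda) = -\lambda\log\lambda - (1-\lambda)\log(1-\lambda).
$$
We use the standard linearization of \cite{L}, \cite{Li}:
\be\label{criterion}
\frac{1}{\alpha_n(r)} \geq \inf_{0<\lambda<1}\frac{D_n(\lambda)}{H(\lambda)}.
\en
Indeed, if $D_n \geq H/\alpha$, then \eqref{linear} with
$\lambda = N_r^\alpha(X)/(N_r^\alpha(X)+N_r^\alpha(Y))$ implies
\eqref{main}.

Young's inequality with the sharp constant (\cite{B}, \cite{B-L}) and the
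monotonicity of $N_r$ in $r$ give $D_n(\lambda) \geq D(\lambda)$, where
\be\label{D}
D(\lambda) = H(\lambda) +
r'\Big(\xi\log\xi + \eta\log\eta + \frac{\log r}{r}\Big),
\en
$$
\xi = 1-\frac{\lambda}{r'}, \qquad \eta = 1-\frac{1-\lambda}{r'}.
$$
This is \cite[Proposition 1]{B-M} with $p = 1/\xi$ and $q = 1/\eta$. Note
that $D(1-\lambda) = D(\lambda)$ and $D(\frac12) = \log A_r$.

Li's bound comes from the fact that $D/H$ is strictly decreasing on
$(0,\frac12]$. We recall his argument. The ratio
$$
\frac{D''(\lambda)}{H''(\lambda)} =
1 - \frac{(2r'-1)\,\lambda(1-\lambda)}{r'(r'-1)+\lambda(1-\lambda)}
$$
is strictly decreasing on this interval, while
$D'(\frac12) = H'(\frac12) = 0$ and $D(0) = H(0) = 0$. So it remains to apply
the monotone form of l'H\^opital's rule twice. In particular, putting
$J = [0.1,\,0.9]$, we have
\be\label{outside}
\frac{D_n(\lambda)}{H(\lambda)} \geq \frac{D(0.1)}{H(0.1)} >
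\frac{\log A_r}{\log 2} \qquad (\lambda \notin J).
\en

It will thus be enough to improve the bound $D_n \geq D$ on $J$. There,
balls are extremal in \eqref{linear} up to a factor that does not depend on
the dimension.

\begin{prop}\label{balls}
Let $\lambda \in J$, and suppose that for all $s,t>0$,
\be\label{M}
\|\beta_s*\beta_t\|_r \leq M\,\|\beta_s\|_r^\lambda\,\|\beta_t\|_r^{1-\lambda}.
\en
Then
$$
D_n(\lambda) \geq \frac{2r'}{n}\Big(\log\frac{1}{M} - \frac{10}{r}\Big).
$$
\end{prop}

The proof relies on a quantitative form of the classical embedding of
$L^1 \cap L^r$ into the intermediate Lorentz spaces.

\begin{lemma}\label{lorentz}
If $f = \int \beta_s\,d\mu(s)$ is a probability density in $L^r$ and
$0<\lambda<1$, then
$\int \|\beta_s\|_r^\lambda\,d\mu(s) \leq K(\lambda)\,\|f\|_r^\lambda$, where
$$
K(\lambda) = \Big(1+\frac{\lambda}{r(1-\lambda)}\Big)
\Big(\frac{1-\lambda}{\lambda}\Big)^{\lambda/r}.
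$$
\end{lemma}

\begin{proof}
Put $\gamma = \lambda/r'$ and $v(x) = \omega_n|x|^n$. The map $v$ carries
the Lebesgue measure on $\R^n$ to the one on $(0,\infty)$. Hence
$\|\beta_s\|_r^\lambda = |B_s|^{-\gamma} =
(1-\gamma)\int \beta_s\,v^{-\gamma}$, and
$$
\int \|\beta_s\|_r^\lambda\,d\mu(s) = (1-\gamma)\int f\,v^{-\gamma}.
$$
For any $a>0$, by H\"older's inequality,
\begin{align*}
\int f\,v^{-\gamma}
&\leq a^{-\gamma} + \|f\|_r\,\big\|(v^{-\gamma}-a^{-\gamma})_+\big\|_{r'} \\
&= a^{-\lambda/r'} + \|f\|_r\,I^{1/r'}\,a^{(1-\lambda)/r'},
\end{align*}
where
$$
I = \int_0^1 (u^{-\gamma}-1)^{r'}\,du \leq
\int_0^1 (u^{-\lambda}-1)\,du = \frac{\lambda}{1-\lambda}.
$$
The minimum over $a$ of the above bound is
$e^{H(\lambda)}\,I^\gamma\,\|f\|_r^\lambda$. Finally,
$(1-\gamma)\,e^{H(\lambda)}\,(\frac{\lambda}{1-\lambda})^\gamma = K(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balls}]
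By \eqref{riesz}, we may assume \eqref{mixture}. Minkowski's inequality,
\eqref{M} and Lemma \ref{lorentz} give
\begin{align*}
\|f*g\|_r &\leq \iint \|\beta_s*\beta_t\|_r\,d\mu(s)\,d\nu(t) \\
&\leq M\,K(\lambda)\,K(1-\lambda)\,\|f\|_r^\lambda\,\|g\|_r^{1-\lambda}.
\end{align*}
Since $(2\lambda-1)\log\frac{1-\lambda}{\lambda} \leq 0$, for
$\lambda \in J$ we have
$$
\log\big(K(\lambda)K(1-\lambda)\big) \leq
\frac{1}{r}\Big(\frac{\lambda}{1-\lambda}+\frac{1-\lambda}{\lambda}\Big)
\leq \frac{10}{r}. \qedhere
$$
\end{proof}

\section{High dimensions}\label{s7}

Here we prove Theorem \ref{thm2}. The order $r>1$ is fixed and $n$ is large.
The letter $C$ denotes positive constants depending on $r$ only, and
$\asymp$ means equality up to such constants. By Stirling's formula,
$\omega_{n-1} \asymp \sqrt{n}\,\omega_n$, and for $c_1,c_2$ depending on $r$
only, Euler's beta function satisfies
\be\label{stirling}
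{\rm B}\Big(\frac{n}{2}+c_1,\frac{rn}{2}+c_2\Big) \asymp
\frac{G^{n/2}}{\sqrt{n}}, \qquad G = \frac{r^r}{(r+1)^{r+1}}.
\en

We have $\beta_s*\beta_t = V/(|B_s|\,|B_t|)$, where
$V(z) = |B_s \cap (z+B_t)|$. Since $\xi+\eta = 1+\frac{1}{r}$, the ratio to
be estimated in \eqref{M} is
\be\label{ratio}
\frac{\|\beta_s*\beta_t\|_r}{\|\beta_s\|_r^\lambda\,\|\beta_t\|_r^{1-\lambda}}
= \frac{\|V\|_r}{\omega_n^{1+1/r}\,s^{n\xi}\,t^{n\eta}}.
\en

\begin{lemma}\label{lens}
Let $n \geq 2$ and $0<\tau<1$. Put $\kappa = \tau(1-\tau)$ and
$\sigma^2 = \tau s^2 + (1-\tau)\,t^2$. Then, for $z \neq 0$,
$$
V(z) \leq \frac{\omega_{n-1}}{(n+1)\,\kappa\,|z|}\,
\big(\sigma^2-\kappa|z|^2\big)_+^{\frac{n+1}{2}}.
$$
\end{lemma}

\begin{proof}
Let $z = \rho e_1$ with $\rho>0$. The section of $B_s \cap (z+B_t)$ by the
hyperplane $x_1=u$ is a ball of squared radius $\min\{P_1,P_2\}_+$, where
$$
P_1 = s^2-u^2, \qquad P_2 = t^2-(u-\rho)^2.
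$$
We have $\tau P_1 + (1-\tau)P_2 \leq \ell$ with
$\ell = \sigma^2-\kappa\rho^2$. Also $P_2-P_1 = 2\rho\,(u-u_0)$ for some
$u_0$. Hence
$$
P_1 \leq \ell - 2(1-\tau)\rho\,(u-u_0), \quad
P_2 \leq \ell - 2\tau\rho\,(u_0-u).
$$
Use the first bound for $u \geq u_0$ and the second one for $u \leq u_0$.
Integrating the volumes of the sections, we obtain
$$
V(z) \leq \frac{\omega_{n-1}\,\ell_+^{(n+1)/2}}{(n+1)\,\rho}\,
\Big(\frac{1}{1-\tau}+\frac{1}{\tau}\Big). \qedhere
$$
\end{proof}

\begin{lemma}\label{M-high}
For all $n$ large enough and all $\lambda \in J$, inequality \eqref{M} holds
with
$$
M = C\,n^{-\frac{1}{2r'}}\,e^{-\frac{n}{2r'}D(\lambda)}.
$$
\end{lemma}

\begin{proof}
For $n>r$, Lemma \ref{lens} and polar coordinates give
\begin{align*}
\int V^r \leq{}& \frac{n\omega_n}{2}\,\Big(\frac{\omega_{n-1}}{n+1}\Big)^r\,
\kappa^{-\frac{n+r}{2}}\,\sigma^{n(r+1)} \\
&\times {\rm B}\Big(\frac{n-r}{2},\frac{r(n+1)}{2}+1\Big).
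\end{align*}
By \eqref{stirling}, it follows that
\be\label{V}
\frac{\|V\|_r}{\omega_n^{1+1/r}} \leq C\,n^{-\frac{1}{2r'}}\,\kappa^{-\frac12}\,
\Big(G^{\frac1r}\,\kappa^{-\frac1r}\,\sigma^{2+\frac2r}\Big)^{\frac n2}.
\en

Put $a = \frac{\xi}{\xi+\eta}$ and $b = \frac{\eta}{\xi+\eta}$. Choose $\tau$
so that $\tau s^2 = a\sigma^2$ and $(1-\tau)\,t^2 = b\sigma^2$. Then
$$
\frac{1}{\sigma^2} = \frac{a}{s^2}+\frac{b}{t^2}, \qquad
\kappa = \frac{ab\,\sigma^4}{s^2t^2}.
$$
By the arithmetic-geometric mean inequality,
$$
\Theta \equiv \sigma^2\,\Big(\frac{a}{(1-\lambda)s^2}\Big)^{1-\lambda}
\Big(\frac{b}{\lambda t^2}\Big)^{\lambda} \leq 1.
$$
Using $\xi = \frac1r+\frac{1-\lambda}{r'}$ and
$\eta = \frac1r+\frac{\lambda}{r'}$, we find
\begin{align*}
\kappa^{-\frac1r}\,\sigma^{2+\frac2r}
&= (ab)^{-\frac1r}\,(st)^{\frac2r}\,\sigma^{\frac{2}{r'}} \\
&= \Theta^{\frac{1}{r'}}\,e^{-H(\lambda)/r'}\,a^{-\xi}\,b^{-\eta}\,
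s^{2\xi}\,t^{2\eta}.
\end{align*}
Moreover, $G^{1/r}a^{-\xi}b^{-\eta} = r^{-1/r}\xi^{-\xi}\eta^{-\eta}$. Thus,
by \eqref{D} and \eqref{V}, the ratio \eqref{ratio} is at most
$$
C\,n^{-\frac{1}{2r'}}\,e^{-\frac{n}{2r'}D(\lambda)}\,
\kappa^{-\frac12}\,\Theta^{\frac{n}{2r'}}.
$$

It remains to bound the last two factors. Let $R = \max\{s/t,t/s\}$. Since
$a,b \geq \frac{1}{r+1}$, we have $\sigma \asymp \min\{s,t\}$. Hence
$\kappa^{-1/2} \leq CR$, and $\Theta \leq CR^{-1/5}$ for $\lambda \in J$. If
$n \geq 10\,r'$, then
$\kappa^{-1/2}\,\Theta^{n/(2r')} \leq \kappa^{-1/2}\,\Theta^5 \leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{M-high} and Proposition \ref{balls},
$$
D_n(\lambda) \geq D(\lambda) + \frac{\log n - C}{n} \qquad (\lambda \in J).
$$
Recall that $D/H \geq \log A_r/\log 2$ and $H \leq \log 2$. So, for large
$n$,
$$
\frac{D_n(\lambda)}{H(\lambda)} \geq
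\frac{1}{\log 2}\,\Big(\log A_r + \frac{\log n - C}{n}\Big)
$$
on $J$. For large $n$ the same is true outside $J$, because the last
inequality in \eqref{outside} is strict and does not involve $n$. In view of
\eqref{criterion}, this proves the lower bound in \eqref{high}.

For the upper bound, let $X$ and $Y$ be uniform on $B_1$. For $|z| \leq 2$,
inserting the factor $u \leq 1$ under the integral sign, we get
\begin{align*}
V(z) &= 2\,\omega_{n-1}\int_{|z|/2}^1 (1-u^2)^{\frac{n-1}{2}}\,du \\
&\geq \frac{2\,\omega_{n-1}}{n+1}\,\Big(1-\frac{|z|^2}{4}\Big)^{\frac{n+1}{2}}.
\end{align*}
Therefore
$$
\int V^r \geq 2^{n-1}n\omega_n\Big(\frac{2\,\omega_{n-1}}{n+1}\Big)^r\,
{\rm B}\Big(\frac n2,\frac{r(n+1)}{2}+1\Big).
$$
Since $4G = A_r^{1-r}$, \eqref{stirling} and \eqref{ratio} yield
$$
\frac{\|\beta_1*\beta_1\|_r}{\|\beta_1\|_r} \geq
\frac{1}{C}\,n^{-\frac{1}{2r'}}\,A_r^{-\frac{n}{2r'}}.
$$
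Consequently,
$$
2^{1/\alpha_n(r)} \leq \frac{N_r(X+Y)}{N_r(X)} \leq A_r\,(Cn)^{1/n},
$$
and \eqref{high} follows.

Finally, fix $n$. By \eqref{high}, $\alpha_{kn}(r) < \alpha_*(r)$ for large
$k$, and then $\alpha_n(r) < \alpha_*(r)$ by \eqref{tensor}.
\end{proof}

\section{Large orders}\label{s8}

For large $r$, the norm $\|\beta_s*\beta_t\|_r$ is governed by the behavior
of the convolution near its maximum, and a cruder estimate suffices.

\begin{lemma}\label{M-large}
For $r \geq 2$ and $\lambda \in J$, inequality \eqref{M} holds with
$M = (40\,n/r)^{n/r}$.
\end{lemma}

\begin{proof}
By scaling and the symmetry of $J$, we may take $t=1$ and $s = e^{-\delta}$
with $\delta \geq 0$. A chord of $B_1$ parallel to $z$, of length
$\ell \leq 2$, meets $z+B_1$ in a segment of length
$(\ell-|z|)_+ \leq \ell\,e^{-|z|/2}$. Hence
$\omega_n\,\beta_1*\beta_1(z) \leq e^{-|z|/2}$. Since
$\beta_s \leq e^{n\delta}\beta_1$ and $\omega_n\beta_1 \leq 1$,
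$$
\omega_n\,\beta_s*\beta_1(z) \leq \min\big\{1,\,e^{n\delta-|z|/2}\big\}.
$$
The $r$-th power of the right-hand side is the probability of the event
$|z| < 2n\delta + 2\zeta/r$, where $\zeta$ is a standard exponential random
variable. As $(\E\,\zeta^n)^{1/n} \leq n$, its integral over $z$ equals
$$
\omega_n\,\E\,\Big(2n\delta+\frac{2\zeta}{r}\Big)^n \leq
\omega_n\,\Big(\frac{2n}{r}\,(1+r\delta)\Big)^n.
$$
On the other hand,
$\|\beta_s\|_r^\lambda\,\|\beta_1\|_r^{1-\lambda} =
\omega_n^{-1/r'}e^{n\lambda\delta/r'}$. So the ratio of the norms in
\eqref{M} is at most
$$
\Big(\frac{2n}{r}\,(1+r\delta)\,e^{-\lambda(r-1)\delta}\Big)^{n/r}.
$$
It remains to note that $\lambda(r-1) \geq r/20$ and that
$(1+u)\,e^{-u/20} \leq 20$ for $u \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $c \geq 40\,e^{10}$ and $r>cn$. By Lemma \ref{M-large} and Proposition
\ref{balls}, for $\lambda \in J$,
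\be\label{large}
\frac{D_n(\lambda)}{H(\lambda)} \geq
\frac{2}{(r-1)\log 2}\,\log\frac{r}{cn}.
\en
Next, \eqref{D} shows that $(r-1)\,D(0.1) = \log r + O(1)$ as
$r \to \infty$, while $H(0.1) < 0.33 < \frac12\log 2$. Hence, for $r$
exceeding some absolute constant $r_0$,
$$
\frac{D(0.1)}{H(0.1)} \geq \frac{2\log r}{(r-1)\log 2}.
$$
Taking also $c \geq r_0$, we conclude from \eqref{outside} that
\eqref{large} holds for all $0<\lambda<1$. Now \eqref{criterion} gives the
upper bound, and the asymptotic relation follows from \eqref{cube}.
\end{proof}

\section{Concluding remarks}\label{s9}

By induction, \eqref{main} extends to any number of independent summands
with the same exponent. For example, for $0<r \leq 1-\frac{2}{n}$,
$$
\|f_1*\dots*f_m\|_r \geq \|f_1\|_r + \dots + \|f_m\|_r.
$$

We have not found the exact value of $\alpha_n(r)$ in a fixed dimension when
$r > 1-\frac{2}{n}$, $r \neq 1$. In particular, for $n=1,2$ and $r<1$ we
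only have two-sided bounds. For $r>1$, the closely related problem of
minimizing $N_r(X+Y)$ under given $N_r(X)$ and $N_r(Y)$ is open, and the
generalized Gaussian densities proposed in \cite{W-M} are known not to solve
it in general \cite{J-L-P-P}.

A more concrete question is whether \eqref{super} persists in the interval
$$
1-\frac{2}{n} < r \leq 1-\frac{2}{n+1} \qquad (n \geq 2)
$$
left between Propositions \ref{prop-super} and \ref{failure}. At its right
endpoint, the densities in the proof of Proposition \ref{failure} approach
the Cauchy density $c_n(1+|x|^2)^{-(n+1)/2}$. We expect this endpoint to be
the true threshold, but we have no proof.

\end{document}
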